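\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\calF}{\mathcal F}
\newcommand{\calB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\disc}{disc}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{On the sharpness of the Chabauty--Coleman bound over the rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all but finitely many $g\geq 2$, we prove that infinitely many curves of genus $g$ over $\QQ$ attain Coleman's bound for the number of rational points. The same holds for Stoll's refinement, for every rank $r<g$. Our curves have the form $y^2=F(x)G(x)$ with $G-F$ a product of linear factors. We bound their ranks by a $2$-descent in which the common values of $F$ and $G$ are primes and the two factors are controlled separately by averages of Selmer groups.
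\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth, projective and geometrically integral curve of genus $g\geq 2$ over $\QQ$. By the \emph{rank} of $C$ we mean the Mordell--Weil rank $r$ of its Jacobian. Suppose that $r<g$ and that $p>2g$ is a prime of good reduction. Coleman \cite{Col} proved that
\begin{equation}\label{E:Coleman}
|C(\QQ)|\leq |C(\FF_p)|+2g-2,
\end{equation}
and Stoll \cite[Corollary 6.7]{Sto} refined this to
\begin{equation}\label{E:Stoll}
|C(\QQ)|\leq |C(\FF_p)|+2r.
\end{equation}

In which genera is Coleman's bound attained, and is it attained by infinitely many curves? Our main theorem answers the second question, and answers the first with finitely many exceptions.

\begin{thm}\label{T:main}
For all but finitely many integers $g\geq 2$, there is a prime $p>2g$ with the following property. For each $0\leq r\leq g-1$, there are infinitely many hyperelliptic curves $C$ of genus $g$ over $\QQ$, pairwise nonisomorphic over $\overline\QQ$, that have rank $r$, have good reduction at $p$, and satisfy
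\[
|C(\QQ)|=|C(\FF_p)|+2r.
\]
Such a prime exists whenever $2g+3$ is prime and whenever $4\leq g\leq 14$.
\end{thm}

The case $r=g-1$ gives the following.

\begin{cor}
For all but finitely many $g\geq 2$, there are infinitely many curves over $\QQ$ of genus $g$ and rank less than $g$ for which \eqref{E:Coleman} is an equality at a good prime $p>2g$.
\end{cor}

We do not show that the exceptional set is empty. For a given $g\neq 3$, all that is needed is one polynomial over a finite field with the property \eqref{E:pointless}. The genus $g=3$ is omitted because the counting theorem that we quote does not cover quartics.

\subsection{Earlier results}

The first curve attaining \eqref{E:Coleman} was found by Grant \cite{Gra}, and another appears in work of Hirakawa and Matsumura \cite{HM}. Both have genus $2$. Gajovi\'c \cite{Gaj} gave finitely many further examples of genus $2$, $3$, $4$ and $5$, using machine computations of ranks, some of which assume the generalized Riemann hypothesis. He also constructed, in every genus, curves that attain \eqref{E:Coleman} \emph{provided} that their rank is less than $g$. Some of these have all their known points in two residue discs at infinity, and we use the same arrangement. We know of no published infinite family over $\QQ$, and of no published example with $g>5$, for which the rank condition is proved.

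Prime values of linear forms were used by Koymans and Pagano \cite{KP} and by Zywina \cite{Zyw} to control the bad primes in a $2$-descent on elliptic curves with known points. We use this technique for the primes dividing the resultant of $F$ and $G$. Lowering a Selmer rank by changing local conditions at auxiliary primes is a method of Mazur and Rubin \cite{MR}. Our main inputs are the Selmer averages of Bhargava and Gross \cite{BG} and of Shankar and Wang \cite{SW}, and the squarefree sieve of Bhargava, Shankar and Wang \cite{BSW}.

\subsection{Overview}

The strategy is sketched in \S\ref{S:ideas}. The facts we need about descent are collected in \S\ref{S:background}. In \S\ref{S:general} we state a lifting theorem for certain curves over $\FF_p$, and we prove it in \S\ref{S:proof}. In \S\ref{S:main} we find suitable curves to lift.

\subsection{Notation}

Throughout, $n=g+1$. For a ring $R$, let $V(R)$ be the set of polynomials $x^n+c_2x^{n-2}+\dots+c_n$ with $c_k\in R$. For $\calF\subseteq V(\ZZ)$, let $\calF(X)$ be the subset on which $|c_k|<X^k$ for all $k$.

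For a monic separable polynomial $f$ over a field $K$, let $L_f=K[x]/(f)$ and let $\theta\in L_f$ be the image of $x$. We view $\alpha\in L_f$ as a function on the roots of $f$. If $f_1$ is a factor of $f$ over some extension of $K$, we put $N_{f_1}(\alpha)=\prod_{f_1(e)=0}\alpha(e)$. Valuations of local fields are normalized to have value group $\ZZ$. An invertible element of an \'etale $\QQ_\ell$-algebra is \emph{even} if it has even valuation in every field factor.

\section{Ideas and motivation}\label{S:ideas}

Nothing in this section is used in the proofs. Take $F,G\in V(\ZZ)$ with
\[
G-F=dA,\qquad A=\prod_{j=1}^r(u_j-mx),
\]
and let $C$ be the curve $y^2=FG$. It has two rational points above each $x=u_j/m$ and two at infinity. If $|C(\FF_p)|=2$, then by \eqref{E:Stoll} we only have to prove that the rank is at most $r$.

The $2$-descent on $C$ takes place in $L_F\times L_G$. Among the odd primes, the two factors interact only at those dividing $d$ or one of the integers $v_j=m^nF(u_j/m)$. The first kind can be made harmless by congruences. If each $v_j$ is prime, then the ramification at the $v_j$ is accounted for by the known points. What remains is a Selmer group for $F$ and a Selmer group for $G$.

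The pairs $(F,G)$ form a very sparse set. However, $F$ alone is essentially an arbitrary polynomial, and so is $G$. We can therefore apply the known averages to each of them. These show that, for most $F$, the Selmer group for $F$ is detected at a fixed set $Q$ of primes where $F$ has a double root. The local condition at $q\in Q$ depends on the Legendre symbol $\leg{d}{q}$, and some choice of these symbols makes the group vanish.

We have no control over which choice works, and changing $d$ changes $G$. So we consider many polynomials $F+t_iA$ at once. We choose the $t_i$ in advance so that, whatever symbols these polynomials require, two of them provide each other with the right ones.

\section{Background on descent}\label{S:background}

\subsection{$2$-descent}

Let $K$ be a field of characteristic $0$ and let $f\in K[x]$ be monic and separable of degree at least $3$. Let $J_f$ be the Jacobian of the curve $y^2=f(x)$. Let $\Gamma_f(K)\subseteq L_f^\times$ be the group generated by $K^\times$, the squares, and the elements
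\begin{equation}\label{E:generators}
N_{K'/K}(z-\theta),\qquad\text{where $[K':K]<\infty$, $z\in K'$ and $f(z)\in (K'^\times)^2$.}
\end{equation}
We have $\Gamma_f(K)\subseteq\Gamma_f(K_1)$ for every extension $K_1/K$. The curve has a rational point at infinity, so evaluating $x-\theta$ on divisors defines a homomorphism
\[
\mu\colon J_f(K)/2J_f(K)\to\Gamma_f(K)/K^\times(L_f^\times)^2.
\]
Put $M_f=\mu_2(L_f\otimes\overline K)/\{\pm1\}$. Kummer theory identifies $L_f^\times/K^\times(L_f^\times)^2$ with a subgroup of $H^1(K,M_f)$. The natural inclusion $J_f[2]\subseteq M_f$ induces a map $\iota\colon H^1(K,J_f[2])\to H^1(K,M_f)$. Let $\delta$ be the Kummer map of $J_f$. The following is standard; see \cite{Sch}, \cite{PSch} and \cite[\S2]{SW}.

\begin{lemma}\label{L:standard}
\begin{enumerate}
\item[(i)] The kernel of $\mu$ has order at most $2$. It is trivial if $f$ has a factor of odd degree over $K$.
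\item[(ii)] We have $\iota\circ\delta=\mu$, and the image of $\iota$ contains every class of square norm.
\item[(iii)] The kernel of $\iota$ is trivial if $\deg f$ is odd, and is generated by $\delta(\infty_+-\infty_-)$ otherwise. In particular, it lies in $\delta(J_f(K))$.
\end{enumerate}
\end{lemma}

\subsection{Averages of Selmer groups}

Call $F\in V(\ZZ)$ \emph{minimal} if it is separable and there is no prime $\ell$ with $\ell^{2k}\mid c_k$ for all $k$.

\begin{thm}[Bhargava--Gross, Shankar--Wang]\label{T:average}
Assume that $n\geq3$ and $n\neq4$. Let $\calF\subseteq V(\ZZ)$ be a residue class and let $Q$ be a finite set of primes. For $q\in Q$ and separable $F$ in the $q$-adic closure of $\calF$, let $H_q(F)\subseteq J_F(\QQ_q)/2J_F(\QQ_q)$ be a subgroup of index $2$ that is locally constant in $F$. Consider the pairs $(F,\xi)$ with $F\in\calF(X)$ minimal, $\xi\in\Sel_2(J_F)-\ker\iota$, and $\xi_q\in\delta(H_q(F))$ for all $q\in Q$. As $X\to\infty$, their number is at most $(2^{2-|Q|}+o(1))|\calF(X)|$.
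\end{thm}

This is the upper bound in the equidistribution theorems of \cite[Theorems 12.2 and 12.4]{BG} for odd $n$ and of \cite[\S\S4--5]{SW} for even $n$, used at several places at once; see also \cite[Remark 8.12]{PSt}. We recall why the number of places does not matter. In both papers, the classes $\xi\notin\ker\iota$ are counted as locally soluble orbits of $\mathrm{SO}_n$ or $\mathrm{PSO}_n$, with a weight that is a product of local weights. The resulting upper bound for their average number is
\[
\tau\prod_v\int\frac{|\{\text{allowed classes in }J_F(\QQ_v)/2J_F(\QQ_v)\}|}{|J_F(\QQ_v)[2]|}\,dF.
\]
Here $\tau\in\{2,4\}$ is the Tamagawa number of the group and $dF$ is the probability measure on the family at $v$. The product is $1$ when all classes are allowed, and our condition halves the factor at each $q\in Q$.

\subsection{Local computations at odd primes}

Let $\ell$ be an odd prime and let $f\in\ZZ_\ell[x]$ be monic and separable. Call $\gamma\in\Gamma_f(\QQ_\ell)$ \emph{normalized} if it is a square times a product of elements \eqref{E:generators} with $z$ integral. When $z$ is not integral, $1-\theta/z$ is a square. So every element of $\Gamma_f(\QQ_\ell)$ is a scalar multiple of a normalized one.

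\begin{lemma}\label{L:even}
Let $\gamma\in\Gamma_f(\QQ_\ell)$ be normalized.
\begin{enumerate}
\item[(i)] The valuation of $\gamma$ is even in every field factor of $L_f$ that corresponds to a simple irreducible factor of $f$ modulo $\ell$.
\item[(ii)] For $a\in\FF_\ell$, let $f_a$ be the factor of $f$ formed by the roots that reduce to $a$. Then $N_{f_a}(\gamma)$ has even valuation.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $f=f_1f_2$ over an unramified extension of $\QQ_\ell$, with $f_1$ and $f_2$ monic and coprime modulo $\ell$. If $z$ is integral and $f(z)$ is a nonzero square, then one of $f_1(z)$ and $f_2(z)$ is a unit, so both have even valuation. Taking norms, we find that $N_{f_1}(\gamma)$ has even valuation. Take $f_1$ linear for (i), and take $f_1=f_a$ for (ii).
\end{proof}

\begin{lemma}\label{L:node}
Suppose that $f=(x-e)(x-e')f_1$ with $e,e'\in\ZZ_\ell$, $v_\ell(e-e')=1$ and $b:=f_1(e)\in\ZZ_\ell^\times$. If $\gamma\in\Gamma_f(\QQ_\ell)$ is normalized, then
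\[
\gamma(e)\gamma(e')\in b^{\,v_\ell(\gamma(e))}(\QQ_\ell^\times)^2.
\]
\end{lemma}
\begin{proof}
We may assume that $\gamma=N_{K/\QQ_\ell}(z-\theta)$ with $z\in K$ integral. Let $v$ be the valuation of $K$. If $v(z-e)=0$, then $z-e$ and $z-e'$ are congruent units and the claim is clear.

Otherwise $(z-e)(z-e')\in b(K^\times)^2$, so $\gamma(e)\gamma(e')$ equals $b^{[K:\QQ_\ell]}$ up to a square. It thus suffices to prove that $v_\ell(\gamma(e))\equiv[K:\QQ_\ell]\pmod 2$ when $b$ is not a square. Both sides are even if the residue degree of $K$ is even. If it is odd, then $(z-e)/(z-e')$ is not a square in $K$, and hence $v(z-e)\geq v(\ell)$. The integers $v(z-e)$ and $v(z-e')$ then have the same parity and have minimum $v(\ell)$. So $v(z-e)\equiv v(\ell)\pmod 2$, and taking the norm proves the claim.
\end{proof}

\begin{lemma}\label{L:congruent}
Suppose that $f=FG$, where $F$ and $G$ are monic and have the same separable reduction modulo $\ell$. Identify $L_F$ with $L_G$ by matching congruent roots. Then $\alpha\beta$ is a square for every $(\alpha,\beta)\in\Gamma_f(\QQ_\ell)\subseteq L_F\times L_G$.
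\end{lemma}
\begin{proof}
Let $e$ and $e'$ be congruent roots of $F$ and $G$. It suffices to show that $(z-e)(z-e')$ is a square in any finite extension of $\QQ_\ell(e)$ in which $z$ is integral and $f(z)$ is a nonzero square. If $z-e$ is a unit, this is a product of two congruent units. Otherwise, its cofactor in $f(z)$ is such a product.
\end{proof}

\subsection{Local computations at $2$}\label{SS:two}

Put $s=\lfloor n/2\rfloor$. Define $F^*\in V(\ZZ)$ by
\[
F^*=\prod_{k=1}^s(x-a_k)^2,\qquad a_k=2k-s-1,
\]
if $n$ is even, and by
\[
F^*=(x-a_0)\prod_{k=1}^s(x-a_k)^2,\qquad a_0=-2n\sum_{k=1}^sk^2,\quad a_k=a_0+n^2k^2,
\]
if $n$ is odd. In this subsection, $|\cdot|$ is the $2$-adic absolute value. Fix $\eta\in2^\ZZ$ with $\eta\leq|a_j-a_k|/8$ for all $j\neq k$.

By continuity of roots, there is an even integer $b_0$ with the following property. Every $F\in V(\ZZ_2)$ with $F\equiv F^*\pmod{2^{b_0}}$ factors over $\ZZ_2$ as $B_0B_1\cdots B_s$, where $B_1,\dots,B_s$ are monic quadratics, $B_0$ is monic of degree $n-2s$, and the roots of $B_k$ are within $\eta/16$ of $a_k$. For an even integer $b\geq b_0$, we say that a separable $F$ has \emph{type $b$} if
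\[
F\equiv F^*+2^b\pmod{2^{b+3}}.
\]
For such an $F$, we call $\alpha\in L_F^\times$ \emph{paired} if $N_{B_k}(\alpha)\in(\QQ_2^\times)^2$ for all $1\leq k\leq s$. By Hilbert 90, the component of a paired element in each $L_{B_k}$ with $k\geq1$ is a scalar times a square.

Let $z$ lie in a finite extension $K$ of $\QQ_2$ and let $1\leq k\leq s$. Since $1+8y$ is a square whenever $y$ is integral, we have the following.
\begin{enumerate}
\item[(A)] If $|z-a_k|\geq\eta/2$, then $z-\theta$ equals $z-a_k$ up to a square in $K\otimes L_{B_k}$. In particular, $B_k(z)$ is a square.
\item[(B)] If $|z-a_k|\leq\eta$, then $z-\theta$ equals $a_k-a_j$ up to a square in $K\otimes L_{B_j}$ for every $j\neq k$. In particular, $(F/B_k)(z)$ is a square, and likewise so is $F^*(z)$.
\end{enumerate}
In (B) with $n$ odd, we have used that $a_k-a_0$ is a square.

\begin{lemma}\label{L:two}
Let $F\in V(\ZZ_2)$ have type $b$.
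\begin{enumerate}
\item[(i)] The class of any paired element of square norm lies in $\mu(J_F(\QQ_2))$.
\item[(ii)] Suppose that $G$ is coprime to $F$ and has type $b'$, where $b$ and $b'$ differ by at least $6$. If $(\alpha,\beta)\in\Gamma_{FG}(\QQ_2)$, then $\alpha$ and $\beta$ are paired.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z=a_k+y$ with $y\in\QQ_2$ and $|y|\in\{\eta,\eta/2\}$. By (A) and (B), $F(z)$ is a nonzero square. The difference of two such points is sent by $\mu$ to the class with component $yy'$ in $L_{B_k}$ and $1$ elsewhere. Here $yy'$ takes every value in $\QQ_2^\times/(\QQ_2^\times)^2$. These classes generate those in (i), because the norm condition makes the component in $L_{B_0}$ a square.

For (ii), suppose that $F(z)G(z)$ is a nonzero square in $K$. By symmetry, it suffices to show that each $B_k(z)$ is a square. By (A) we may assume that $|z-a_k|\leq\eta$. Then $F(z)$ is the sum of the square $F^*(z)$ and a square of absolute value $|2^b|$. The same holds for $G(z)$ with $b'$ in place of $b$. In at least one of these two sums, one term is $8$ times an integral multiple of the other. So one of $F(z)$ and $G(z)$ is a square, and hence both are. Now (B) shows that $B_k(z)$ is a square.
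\end{proof}

\section{General theorem}\label{S:general}

Fix $g\geq2$ with $g\neq3$, and fix $0\leq r\leq g-1=n-2$. Let $p$ be an odd prime. Suppose that we are given $h\in V(\FF_p)$ and $c\in\FF_p^\times$ such that $h(h+c)$ is separable.

\begin{thm}\label{T:general}
There are infinitely many curves $y^2=f(x)$ of genus $g$, pairwise nonisomorphic over $\overline\QQ$, such that $f\in\ZZ[x]$ is monic, $f\equiv h(h+c)\pmod p$, and the curve has rank at most $r$ and at least $2r+2$ rational points.
\end{thm}

\section{Proof of Theorem~\ref{T:general}}\label{S:proof}

If $n$ is even, fix a set $\Sigma$ of two primes different from $p$, one congruent to $3$ and the other to $5$ modulo $8$. If $n$ is odd, let $\Sigma=\emptyset$.

\subsection{The Selmer group of one factor}

Let $q$ be an odd prime. We say that $F\in V(\ZZ_q)$ is \emph{nodal} if it splits over $\ZZ_q$, it has roots $e_q$ and $e_q'$ with $v_q(e_q-e_q')=1$, and no other two roots are congruent modulo $q$. This depends only on $F$ modulo $q^3$.

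For nodal $F$, let $W_q\subseteq L_F^\times/\QQ_q^\times(L_F^\times)^2$ be the group of classes of those $\alpha$ of square norm whose valuations have the same parity at $e_q$ and $e_q'$, and have a common parity at the other $n-2$ roots. Let $e''$ be one of these other roots. Define $\eps_q,\rho_q\colon W_q\to\FF_2$ by
\[
\eps_q(\alpha)=v_q(\alpha(e_q)/\alpha(e''))\bmod 2,\qquad
\rho_q(\alpha)=0\iff\alpha(e_q)\alpha(e_q')\in(\QQ_q^\times)^2.
\]
The map $(\eps_q,\rho_q)$ is a surjective homomorphism onto $\FF_2^2$. The dimension of $W_q$ is $n$ for odd $n$ and $n-1$ for even $n$, so it equals $2\dim J_F+1$.

Let $Q$ be a finite set of odd primes. We say that $F\in V(\ZZ)$ is \emph{$Q$-regular} if
\begin{enumerate}
\item[(a)] $F$ has at most one real root,
\item[(b)] $F$ has a type in the sense of \S\ref{SS:two},
\item[(c)] $F$ is nodal at every $q\in Q$,
\item[(d)] $\ell^2\nmid\disc F$ for every odd prime $\ell\notin Q$.
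\end{enumerate}
At a prime $\ell$ as in (d), the reduction of $F$ is separable or has a single double root. A double root corresponds to one ramified prime of $L_F$, of residue degree $1$. A $Q$-regular polynomial is minimal; at $2$ this holds because the $a_k$ are not all congruent modulo $4$.

For $Q$-regular $F$, let $R(F)\subseteq L_F^\times/\QQ^\times(L_F^\times)^2$ be the group of classes of those $\alpha$ of square norm such that
\begin{itemize}
\item $\alpha$ is paired at $2$,
\item the class of $\alpha$ lies in $W_q$ for every $q\in Q$,
\item for every odd prime $\ell\notin Q$, some $\QQ_\ell^\times$-multiple of $\alpha$ is even.
\end{itemize}
By (a), such an $\alpha$ is a square in $L_F\otimes\RR$. We say that $F$ is \emph{$Q$-good} if it is $Q$-regular and the map
\begin{equation}\label{E:loc}
(\eps_q,\rho_q)_{q\in Q}\colon R(F)\to\bigoplus_{q\in Q}\FF_2^2
\end{equation}
is injective.

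\begin{lemma}\label{L:kappa}
If $F$ is $Q$-good, then there is a $\kappa\in\FF_2^Q$ such that only the trivial element of $R(F)$ satisfies $\rho_q=\kappa_q\eps_q$ for all $q\in Q$.
\end{lemma}
\begin{proof}
Take $\alpha$ and $\beta$ as in the definition of $R(F)$. For a place $v$ of $\QQ$, let $\langle\alpha,\beta\rangle_v\in\FF_2$ be the sum of their Hilbert symbols at the places of $L_F$ above $v$. This vanishes for $v=\infty$. It vanishes for $v=2$, since two scalars have trivial symbol in a quadratic \'etale algebra and $\alpha$ is a square in $L_{B_0}$.

Let $\ell$ be odd. Choose $a,a'\in\QQ_\ell^\times$ so that $a\alpha$ and $a'\beta$ have even valuations, except possibly at $e_\ell$ and $e_\ell'$ when $\ell\in Q$. Since $\alpha$ and $\beta$ have square norms, we have $\langle\alpha,\beta\rangle_\ell=\langle a\alpha,a'\beta\rangle_\ell+(a^n,a')_\ell$. The last term vanishes, because for odd $n$ the norm condition forces $a$ and $a'$ to have even valuation. Hence $\langle\alpha,\beta\rangle_\ell=0$ for $\ell\notin Q$, while
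\[
\langle\alpha,\beta\rangle_q=\eps_q(\alpha)\rho_q(\beta)+\rho_q(\alpha)\eps_q(\beta)\qquad(q\in Q).
\]
By Hilbert reciprocity, the image of \eqref{E:loc} is isotropic in an orthogonal sum of symplectic planes.

It remains to show that any isotropic subspace $\Lambda$ meets some $\bigoplus_q\FF_2(1,\kappa_q)$ trivially. The intersection of $\Lambda$ with the first plane has dimension at most $1$, so we can choose $\kappa_q$ for that plane with $(1,\kappa_q)\notin\Lambda$. The elements of $\Lambda$ with first component in $\FF_2(1,\kappa_q)$ then project injectively onto an isotropic subspace of the sum of the other planes. We conclude by induction on $|Q|$.
\end{proof}

For each $Q$-good $F$, fix such a $\kappa$. Write $F=(x-e_q)(x-e_q')F^\flat$ over $\ZZ_q$, and define
\[
\sigma_q(F)=(-1)^{\kappa_q}\leg{F^\flat(e_q)}{q}\qquad(q\in Q).
\]
We next show that most polynomials are good.

\begin{lemma}\label{L:density}
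Let $w>n$, and let $m$ be divisible by all primes up to $w$ and by those in $Q$. Let $\calF\subseteq V(\ZZ)$ be a residue class modulo $m$. Assume that its members satisfy \textup{(b)} and \textup{(c)} and are separable modulo every odd prime $\ell\mid m$ outside $Q$. Then the number of $F\in\calF(X)$ that satisfy \textup{(a)} and are not $Q$-good is at most
\[
\big(2^{2-|Q|}+O_n(1/w)+o(1)\big)\,|\calF(X)|.
\]
\end{lemma}
\begin{proof}
We first count the failures of (d). A prime $\ell\nmid m$ with $\ell\leq X^{1/2}$ accounts for a proportion $O_n(\ell^{-2})$ of $\calF(X)$. By \cite[Theorem 1.5]{BSW}, only $o(X^{n(n+1)/2})$ monic polynomials of degree $n$ with coefficients $c_k=O(X^k)$, $1\leq k\leq n$, have discriminant divisible by the square of a prime $\ell>X^{1/2}$. Applying this to the translates $F(x+a)$ with $1\leq a\leq X$, we find that these primes account for $o(|\calF(X)|)$ polynomials.

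Now let $F$ be $Q$-regular and let $q\in Q$. By Lemmas~\ref{L:even} and \ref{L:node}, the group $\mu(J_F(\QQ_q))$ lies in a hyperplane of $W_q$ of the form $\rho_q=a\eps_q$. By Lemma~\ref{L:standard}(i), its dimension is that of $J_F(\QQ_q)[2]$, which is $2\dim J_F$. So it is the whole hyperplane. Therefore, the kernel of $(\eps_q,\rho_q)$ equals $\mu(H_q(F))$ for a subgroup $H_q(F)$ of index $2$, which is locally constant in $F$.

Suppose that $\alpha$ represents a nontrivial element in the kernel of \eqref{E:loc}. By Lemma~\ref{L:standard}(ii), its class is $\iota(\xi)$ for some $\xi\in H^1(\QQ,J_F[2])$. We claim that $\xi\in\Sel_2(J_F)$.

For $v\in Q\cup\{2,\infty\}$, the class of $\alpha$ lies in $\mu(J_F(\QQ_v))$; for $v=2$ this is Lemma~\ref{L:two}(i). So $\xi_v\in\delta(J_F(\QQ_v))$ by Lemma~\ref{L:standard}(iii). Let $\ell$ be any other prime. By (d), the model $y^2=F(x)$ is regular at $\ell$ and has geometrically integral special fiber. The component group of $J_F$ is thus trivial. Hence $J_F(\QQ_\ell^{\mathrm{nr}})$ is $2$-divisible and $\delta(J_F(\QQ_\ell))$ is the group of unramified classes. Over $\QQ_\ell^{\mathrm{nr}}$, the class of $\alpha$ is trivial and $\iota$ is injective by Lemma~\ref{L:standard}(iii). So $\xi$ is unramified at $\ell$, which proves the claim.

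We have $\xi\notin\ker\iota$ and $\xi_q\in\delta(H_q(F))$ for all $q\in Q$. The lemma now follows from Theorem~\ref{T:average}.
\end{proof}

\subsection{Descent for a product}

\begin{prop}\label{P:descent}
Let $Q$ and $Q'$ be disjoint finite sets of odd primes, let $F$ be $Q$-good and let $G$ be $Q'$-good. Suppose that $G-F=d\prod_{j=1}^r(u_j-mx)$, with integers $d\neq0$, $m>0$ and $u_j\equiv1\pmod m$. Assume the following:
\begin{enumerate}
\item[(i)] $m$ is divisible by all primes that divide $2d$ or lie in $Q\cup Q'$,
\item[(ii)] the integers $v_j=m^nF(u_j/m)$ are distinct primes,
\item[(iii)] the types of $F$ and $G$ differ by at least $6$,
\item[(iv)] for $q\in Q$, the polynomial $G$ is separable modulo $q$ and $\leg{d}{q}=\sigma_q(F)$,
\item[(v)] for $q\in Q'$, the polynomial $F$ is separable modulo $q$ and $\leg{-d}{q}=\sigma_q(G)$,
\item[(vi)] each $\ell\in\Sigma$ divides $d$, and $F$ modulo $\ell$ has irreducible factors of degrees $1$ and $n-1$,
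\item[(vii)] $F$ is irreducible modulo every odd prime $\ell\mid d$ outside $\Sigma$.
\end{enumerate}
Then $y^2=FG$ is a curve of genus $g$ and rank at most $r$.
\end{prop}
\begin{proof}
Put $f=FG$. We have $v_j\equiv1\pmod m$. A common root of $F$ and $G$ is a root of $G-F$, so $f$ is separable. For the same reason, $F$ and $G$ are coprime modulo every prime not dividing $dv_1\cdots v_r$, and their only common root modulo $v_j$ is $u_j/m$.

The elements $\gamma_j=u_j-m\theta$ lie in $\Gamma_f(\QQ)$, since $f(u_j/m)=F(u_j/m)^2$. We will show that they generate $\Gamma_f(\QQ)$ modulo scalars and squares. This suffices by Lemma~\ref{L:standard}(i). Indeed, $\mu$ is injective if $n$ is odd. If $n$ is even, then $\ker\mu$ has order at most $2$ and the factor $F$ gives a nonzero point of $J_f(\QQ)[2]$.

Take any $\gamma=(\alpha,\beta)\in\Gamma_f(\QQ)\subseteq L_F\times L_G$.

\emph{The primes $v_j$.} Both components of $\gamma_j$ are algebraic integers of norm $v_j$. So each of $L_F$ and $L_G$ has exactly one prime dividing $\gamma_j$. It has residue degree $1$, and $\gamma_j$ has valuation $1$ there. By Lemma~\ref{L:even} and (d), a normalized multiple of $\gamma$ has valuations of the same parity at these two primes, and has even valuation at the other primes above $v_j$. After multiplying $\gamma$ by some of the $\gamma_j$, we may thus assume that $\gamma$ has an even scalar multiple at each $v_j$.

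\emph{The other odd primes $\ell\nmid d$.} If $\ell\notin Q\cup Q'$, then Lemma~\ref{L:even} and (d) show that $\gamma$ has an even scalar multiple at $\ell$. If $\ell\in Q\cup Q'$, then a normalized multiple of $\gamma$ has valuations of the same parity at $e_\ell$ and $e_\ell'$, and has even valuation at the other primes above $\ell$.

\emph{The prime $2$.} By (iii) and Lemma~\ref{L:two}(ii), the elements $\alpha$ and $\beta$ are paired.

\emph{The norms.} The product $N_F(\alpha)N_G(\beta)$ is a square. If $n$ is odd, we can scale $\gamma$ so that both factors are squares. Suppose that $n$ is even. By the above and (vii), $N_F(\alpha)$ has even valuation at every odd prime outside $\Sigma$. It is positive by (a), and it is a square in $\QQ_2$ since $\alpha$ is paired. The primes in $\Sigma$ are $3$ and $5$ modulo $8$, so $N_F(\alpha)$ is a square. Hence so is $N_G(\beta)$.

\emph{The odd primes $\ell\mid d$.} If $\ell\notin\Sigma$, then $\ell$ is inert in $L_F$, so $\alpha$ has an even scalar multiple. If $\ell\in\Sigma$, then $L_F$ has two primes above $\ell$, both unramified and of odd degree. Since $N_F(\alpha)$ is a square, the two valuations of $\alpha$ have the same parity. So $\alpha$ again has an even scalar multiple. The same arguments apply to $\beta$.

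We have now shown that $\alpha$ and $\beta$ define elements of $R(F)$ and $R(G)$. For $q\in Q$, we have $G(e_q)\equiv d\pmod q$. So by (iv), the unit $F^\flat(e_q)G(e_q)$ has Legendre symbol $(-1)^{\kappa_q}$. Lemma~\ref{L:node} gives $\rho_q(\alpha)=\kappa_q\eps_q(\alpha)$, and hence $\alpha\in\QQ^\times(L_F^\times)^2$ by Lemma~\ref{L:kappa}. In the same way, (v) gives $\beta\in\QQ^\times(L_G^\times)^2$.

Modulo scalars and squares, we may therefore assume that $\gamma=(a,1)$ with $a$ a squarefree integer. If $n$ is odd, then $a=1$ since $N_f(\gamma)=a^n$ is a square. Suppose that $n$ is even. For an odd prime $\ell\nmid d$, a single scalar multiple of $\gamma$ has even valuation at an unramified prime of $L_F$ above $\ell$ and at an unramified prime of $L_G$ above $\ell$. So $\ell\nmid a$. For an odd prime $\ell\mid d$, Lemma~\ref{L:congruent} shows that $a$ is a square in the unramified algebra $L_F\otimes\QQ_\ell$. So $\ell\nmid a$, and $a$ is a square modulo $\ell$ when $\ell\in\Sigma$. Thus $a\in\{\pm1,\pm2\}$, and $a$ is a square modulo both primes in $\Sigma$. This forces $a=1$.
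\end{proof}

\subsection{Choice of primes}\label{SS:primes}

Fix integers $N$ and $w_0$. They will be taken large in terms of $n$ in \S\ref{SS:curve}. Choose $M$ so large that
\begin{equation}\label{E:M}
(2^N+1)^{2M}(1-4^{-N})^{M^2/4}<1.
\end{equation}
Put $I=\{1,\dots,M\}$ and $I'=\{M+1,\dots,2M\}$. Two indices are \emph{opposite} if one lies in $I$ and the other in $I'$. Choose disjoint sets $Q_1,\dots,Q_{2M}$, each consisting of $N$ primes that are larger than $\max\{w_0,4M+2n+1\}$ and lie outside $\Sigma\cup\{p\}$.

\begin{lemma}\label{L:signs}
There are vectors $s_{ik}\in\{\pm1\}^{Q_i}$, indexed by the ordered pairs $(i,k)$ of opposite indices, with the following property. Suppose that vectors $\sigma_i\in\{\pm1\}^{Q_i}$ are given for at least half of the $i\in I$ and at least half of the $i\in I'$. Then among these indices there are $i\in I$ and $k\in I'$ with $s_{ik}=\sigma_i$ and $s_{ki}=\sigma_k$.
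\end{lemma}
\begin{proof}
Choose the $s_{ik}$ independently and uniformly at random. There are at most $(2^N+1)^{2M}$ ways to give the $\sigma_i$. For each of them, the conclusion fails with probability at most $(1-4^{-N})^{M^2/4}$. Now use \eqref{E:M}.
\end{proof}

For an odd prime $\ell$, the field $\FF_{\ell^n}$ has $\ell^{n-1}$ elements of trace $0$, and fewer than $2\ell^{n-2}$ of its elements lie in a proper subfield. So $V(\FF_\ell)$ contains at least $\ell^{n-1}/(3n)$ irreducible polynomials.

Fix $w>6n^2M$ larger than every prime in $\Sigma\cup\{p\}\cup\bigcup_iQ_i$. We impose the following congruences on a polynomial $\Phi\in V(\ZZ)$ and on integers $t_1,\dots,t_{2M}$.
\begin{itemize}
\item Modulo $2^{b_0+12M+3}$, we have $\Phi\equiv F^*$ and $t_i\equiv2^{b_0+6i}$.
\item Modulo $p$, we have $\Phi\equiv h$, $t_i\equiv0$ for $i\in I$, and $t_i\equiv c$ for $i\in I'$.
\item Let $q\in Q_i$. Modulo $q^3$, the polynomial $\Phi$ is a fixed nodal polynomial and $t_i\equiv0$. Modulo $q$, the integers $t_1,\dots,t_{2M}$ are distinct and $\Phi+t_k$ is separable for $k\neq i$. For $k$ opposite to $i$, we have $\leg{t_k}{q}=s_{ik}(q)$.
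\item Modulo each $\ell\in\Sigma$, all $t_i$ vanish and $\Phi$ has irreducible factors of degrees $1$ and $n-1$.
\item Modulo every other prime $\ell\leq w$, all $t_i$ vanish and $\Phi$ is irreducible.
\end{itemize}
For the third condition, one can take a translate of the polynomial with roots $0,q,1,\dots,n-2$. There is room to choose the $t_k$, since $\Phi+t$ is inseparable modulo $q$ for at most $n-1$ residues $t$.

We choose the integers $t_i$ one at a time by the Chinese remainder theorem, with one more requirement. Whenever two earlier terms are congruent modulo a prime $\ell>w$, the new term must be congruent to them. The $t_i$ are distinct because of the condition at $2$, so there are finitely many requirements at each step. As a result, for each prime $\ell>w$ at most one residue class modulo $\ell$ contains more than one $t_i$.

For each of the finitely many $\ell>w$ that have such a class $t$, we also require that, modulo $\ell$, the polynomial $\Phi+t$ is irreducible and every $\Phi+t_i$ is separable. This is possible because the second condition excludes at most $2Mn\ell^{n-2}<\ell^{n-1}/(3n)$ elements of $V(\FF_\ell)$.

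Fix a polynomial $\Phi$ satisfying all of these congruences, and let $m$ be the product of their moduli. Let $\calF_0\subseteq V(\ZZ)$ be the class of $\Phi$ modulo $m$. For $1\leq i\leq2M$, let $\calF_i$ be the class of $\Phi+t_i$. Then Lemma~\ref{L:density} applies to $\calF_i$ with $Q=Q_i$.

\subsection{A choice of curve}\label{SS:curve}

We now let $X$ tend to infinity, keeping the data of \S\ref{SS:primes} fixed. Define boxes $\calB\subseteq\calB^+$ in $V(\RR)$ by
\begin{align*}
\calB&:\quad X^n/4\leq c_n\leq X^n/2,\qquad \vartheta X^k\leq c_k\leq2\vartheta X^k\quad(2\leq k<n),\\
\calB^+&:\quad X^n/5\leq c_n<X^n,\qquad \vartheta X^k/2\leq c_k\leq3\vartheta X^k\quad(2\leq k<n).
\end{align*}
Here $0<\vartheta<1/3$ depends only on $n$, and is so small that every member of $\calB^+$ has at most one real root. Put
\[
Y=\lfloor\log^2X\rfloor,\qquad U=\{1+my:0\leq y<Y\},\qquad \lambda=\frac{m}{\varphi(m)}\cdot\frac{Y}{\log X}.
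\]
For $F\in V(\ZZ)\cap\calB^+$ and $u\in U$, define
\[
v(F,u)=m^nF(u/m)=u^n+c_2m^2u^{n-2}+\dots+c_nm^n.
\]
This is positive, strictly increasing in $u$, and congruent to $1$ modulo $m$. Let $P(F)$ be the number of $u\in U$ for which $v(F,u)$ is prime. We need only the following crude estimates for prime values on average; see \cite{SS} for much finer results of this kind.

\begin{lemma}\label{L:moments}
For all sufficiently large $X$, the average of $P$ over $\calF_0\cap\calB$ is at least $\lambda/(2n)$, and the average of $P^{r+1}$ over each $\calF_i\cap\calB^+$ is $O_n(\lambda^{r+1})$. The implied constant does not depend on $m$.
\end{lemma}
\begin{proof}
Fix $u$ and $c_2,\dots,c_{n-1}$. As $c_n$ varies, $v(F,u)$ runs through an interval in an invertible residue class modulo the fixed integer $m^{n+1}$. By the prime number theorem for progressions, a proportion $(1+o(1))\,m/(\varphi(m)\,n\log X)$ of these values are prime. This proves the first claim.

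Now take $k\leq r+1$ distinct elements $u_1,\dots,u_k\in U$. The nonzero integer
\[
\Delta=\prod_{a<b}\big(v(F,u_a)-v(F,u_b)\big)
\]
does not depend on $c_n$. For a nonzero integer $D$, put $\psi(D)=\prod_{\ell\mid D,\,\ell\nmid m}(1-1/\ell)^{-1}$. For each prime $\ell\nmid m\Delta$, there are exactly $k$ classes of $c_n$ modulo $\ell$ on which $\ell$ divides some $v(F,u_a)$. By the upper bound sieve \cite[Theorem 2.2]{HR}, the proportion of $c_n$ for which all the $v(F,u_a)$ are prime is
\[
O_n\big((\lambda/Y)^k\,\psi(\Delta)^k\big).
\]

We claim that $\psi(\Delta)^k$ has average $O_n(1)$ over the $u_a$ and $c_2,\dots,c_{n-1}$. We have
\[
v(F,u)-v(F,u')=(u-u')(m^{n-1}c_{n-1}+\cdots),
\]
where the omitted terms do not involve $c_{n-1}$. By H\"older's inequality, it suffices to bound the average of $\psi(D)^K$, where $K=O_n(1)$ and $D$ is one of these two factors. For some $K'=O_n(1)$, we have
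\[
\psi(D)^K\leq\sum_{e\mid D}K'^{\,\omega(e)}/e,
\]
where $e$ runs over squarefree integers coprime to $m$ and $\omega(e)$ is the number of prime factors of $e$. Such an $e$ divides the first factor with probability $O(1/e)$. It divides the second with probability $1/e+O_{m,n}(1/X)$, and only $e\leq X^{O_n(1)}$ can occur. Summing over $e$ proves the claim.

So $P(P-1)\cdots(P-k+1)$ has average $O_n(\lambda^k)$ for each $k\leq r+1$. The lemma follows since $\lambda\to\infty$.
\end{proof}

Let $\mathcal T$ be the set of tuples $(F,u_1,\dots,u_r)$ such that $F\in\calF_0\cap\calB$, the $u_j\in U$ are distinct, and all the $v(F,u_j)$ are prime. To such a tuple we attach the polynomials
\[
A=\prod_{j=1}^r(u_j-mx)\qquad\text{and}\qquad F_i=F+t_iA\quad(1\leq i\leq2M).
\]
We have $\deg A\leq n-2$ and $A\equiv1\pmod m$, and the coefficients of $t_iA$ are $(\log X)^{O(1)}$. So $F_i\in\calF_i\cap\calB^+$ for large $X$. Moreover, $v(F_i,u_j)=v(F,u_j)$.

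\begin{lemma}\label{L:tuple}
If $N$ and $w_0$ are large enough in terms of $n$, then for large $X$ there is a tuple in $\mathcal T$ such that $F_i$ is $Q_i$-good for all but at most $M/2$ indices $i$.
\end{lemma}
\begin{proof}
Put $Z=|\calF_0(X)|$. For large $X$, the sets $\calF_0\cap\calB$, $\calF_i\cap\calB^+$ and $\calF_i(X)$ all have cardinality $\asymp_nZ$. By Lemma~\ref{L:moments} and convexity, $|\mathcal T|\gg_n\lambda^rZ$.

Fix $i$, and let $\mathcal E_i$ be the set of polynomials in $\calF_i\cap\calB^+$ that are not $Q_i$-good. Put $\epsilon=2^{-N}+1/w_0$. By Lemma~\ref{L:density}, we have $|\mathcal E_i|\ll_n\epsilon Z$ for large $X$. A tuple is determined by $(F_i,u_1,\dots,u_r)$. So by H\"older's inequality and Lemma~\ref{L:moments}, the number of tuples with $F_i\in\mathcal E_i$ is at most
\[
\sum_{G\in\mathcal E_i}P(G)^r\ll_n(\epsilon Z)^{1/(r+1)}(\lambda^{r+1}Z)^{r/(r+1)}\ll_n\epsilon^{1/(r+1)}|\mathcal T|.
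\]
For $N$ and $w_0$ large in terms of $n$, this number is at most $|\mathcal T|/4$. The average over $\mathcal T$ of the number of indices $i$ with $F_i\in\mathcal E_i$ is then at most $2M/4$.
\end{proof}

\subsection{End of proof}

Take a tuple as in Lemma~\ref{L:tuple}. Apply Lemma~\ref{L:signs} to the vectors $\sigma_i=(\sigma_q(F_i))_{q\in Q_i}$, for those $i$ for which $F_i$ is $Q_i$-good. We obtain two such indices $i\in I$ and $k\in I'$ with $s_{ik}=\sigma_i$ and $s_{ki}=\sigma_k$. Put $d=t_k-t_i$, so that $F_k-F_i=dA$.

We check the hypotheses of Proposition~\ref{P:descent} for $F_i$ and $F_k$, with $Q=Q_i$ and $Q'=Q_k$. Conditions (i), (ii), (iii) and (vi) hold by construction. We have $d\equiv t_k$ modulo the primes in $Q_i$ and $-d\equiv t_i$ modulo those in $Q_k$, which gives (iv) and (v). The integer $d$ is not divisible by $p$ or by a prime in any $Q_j$. So an odd prime $\ell\mid d$ outside $\Sigma$ is either one of the remaining primes $\ell\leq w$, or a prime $\ell>w$ for which $t_i$ lies in the repeated class. In both cases $F_i$ is irreducible modulo $\ell$, which gives (vii).

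Therefore, the curve $C\colon y^2=F_iF_k$ has genus $g$ and rank at most $r$. We have $F_iF_k\equiv h(h+c)\pmod p$. The two points at infinity and the points $(u_j/m,\pm F(u_j/m))$ are $2r+2$ distinct rational points of $C$.

Finally, $F_iF_k$ has exactly one multiple root modulo any $q\in Q_i$, and it is a double root. So $C$ has singular stable reduction at a prime $q>w_0$. A curve over $\overline\QQ$ has singular stable reduction above only finitely many rational primes. Letting $w_0$ grow, we obtain infinitely many isomorphism classes over $\overline\QQ$. \qed

\section{Proof of Theorem~\ref{T:main}}\label{S:main}

Let $g\neq3$. Suppose that we have a prime $p>2g$, a polynomial $h\in V(\FF_p)$ and an element $c\in\FF_p^\times$ such that
\begin{equation}\label{E:pointless}
h(h+c)\text{ is separable, and its value at every $a\in\FF_p$ is a nonsquare.}
\end{equation}
Each curve $C$ given by Theorem~\ref{T:general} then has good reduction at $p$ and satisfies $|C(\FF_p)|=2$. Its rank $r'$ is at most $r<g$, so \eqref{E:Stoll} gives
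\[
2r+2\leq|C(\QQ)|\leq2+2r'.
\]
Hence $r'=r$ and $|C(\QQ)|=|C(\FF_p)|+2r$. It thus suffices to find $p$, $h$ and $c$.

Let $S$ be the set of $y\in\FF_p$ for which $y^2-1$ is a nonsquare. It has $(p-1)/2$ elements. It is enough to find $H\in\FF_p[x]$ of degree $n$ such that $H^2-1$ is separable and $H(\FF_p)\subseteq S$. Indeed, since $p>n$ we can translate $x$ to remove the term of degree $n-1$. If $a$ is the leading coefficient of $H$, we then take $h=(H-1)/a$ and $c=2/a$.

\subsection{Large genus case}

Put $\pi=|S|/p$. The next lemma combines Weil's bound with a standard Cauchy--Schwarz argument for systems of linear forms, cf.~\cite{GT}.

\begin{lemma}\label{L:code}
Let $2p/5\leq k\leq p$. Let $(\lambda_a)_{a\in\FF_p}$ be affine functions on $\FF_p^k$ such that any $k$ of their linear parts $\lambda_a^0$ are independent. Then the proportion of $z\in\FF_p^k$ with $\lambda_a(z)\in S$ for all $a$ is $(1+o(1))\pi^p$, uniformly as $p\to\infty$.
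\end{lemma}
\begin{proof}
Put $\phi=1_S-\pi$, and write $\mathbb E$ for an average. The proportion equals
\[
\sum_{T\subseteq\FF_p}\pi^{p-|T|}E_T,\qquad\text{where }E_T=\mathbb E_z\prod_{a\in T}\phi(\lambda_a(z)).
\]
Since $\phi$ has mean $0$, we have $E_T=0$ when $0<|T|\leq k$.

Suppose that $|T|>k$, and put $j=\lfloor p/10\rfloor$. Partition $T$ into sets $T_1$, $T_2$ and $T_3$ with $|T_3|=k$ and $|T_1|,|T_2|\leq k-j$. For $i\in\{1,2\}$, let $K_i$ be the common kernel of the $\lambda_a^0$ with $a\in T_i$. Define
\[
\Psi(u,u')=\mathbb E_{y\in\FF_p}\,\phi(y)\phi(y+u)\phi(y+u')\phi(y+u+u').
\]
The product over $T_i$ is bounded by $1$ and is invariant under translation by $K_i$. The $\lambda_a$ with $a\in T_3$ are coordinates on $\FF_p^k$. So two applications of the Cauchy--Schwarz inequality give
\[
|E_T|^4\leq\mathbb E_{b\in K_1,\,b'\in K_2}\prod_{a\in T_3}\Psi\big(\lambda_a^0(b),\lambda_a^0(b')\big).
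\]
Any $j$ of the $\lambda_a^0$ with $a\in T_3$ remain independent on $K_1$ and on $K_2$. Since $|\Psi|\leq1$, we obtain $|E_T|^4\leq(\mathbb E_{u,u'}|\Psi(u,u')|)^j$.

For $y\neq\pm1$, we have $\phi(y)=-\frac12\leg{y^2-1}{p}+O(1/p)$. For all but $O(p)$ pairs $(u,u')$, the eight elements $\pm1-t$ with $t\in\{0,u,u',u+u'\}$ are distinct, and then Weil's bound gives $\Psi(u,u')=O(p^{-1/2})$. Hence $\mathbb E|\Psi|\leq c_0p^{-1/2}$ for an absolute constant $c_0$. The nonempty sets $T$ thus contribute at most $2^p(c_0p^{-1/2})^{j/4}$ in total. This is $o(\pi^p)$ since $\pi\geq1/3$.
\end{proof}

Let $n$ be large and choose a prime $p$ with $2n\leq p\leq2.1n$. Call $H\in\FF_p[x]$ \emph{admissible} if $\deg H\leq n$ and $H(\FF_p)\subseteq S$. Apply Lemma~\ref{L:code} to the evaluation maps $H\mapsto H(a)$. It shows that there are $(1+o(1))\pi^pp^{n+1}$ admissible polynomials, and that only $O(\pi^pp^n)$ of them have degree less than $n$.

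Suppose that $H$ is admissible and $H^2-1$ is inseparable. Then $H=\pm1+D^2z$, where $D$ is monic and irreducible of some degree $e$ and $\deg z\leq n-2e$. Since $\pm1\notin S$, we have $e\geq2$, so $D$ has no root in $\FF_p$. There are at most $p^e$ choices of $D$.

If $e\leq n/20$, then $n+1-2e\geq2p/5$, and Lemma~\ref{L:code} gives $O(\pi^pp^{n+1-2e})$ choices of $z$. These degrees contribute $O(\pi^pp^{n-1})$ polynomials $H$. By the trivial bound, the degrees $e>n/20$ contribute $O(p^{n+1-n/20})=o(\pi^pp^{n+1})$ polynomials.

So for all sufficiently large $n$, there is an admissible $H$ of degree $n$ with $H^2-1$ separable.

\subsection{The case where $2g+3$ is prime}

Let $p=2g+3=2n+1$. We claim that $S$ contains a progression $b-a,\,b,\,b+a$ with $a\neq0$. If $p=7$, then $S=\{-2,0,2\}$. Suppose that $p\geq11$. By the theorem of Dias da Silva and Hamidoune \cite{DH}, at least $2|S|-3=p-4$ elements of $\FF_p$ are sums of two distinct elements of $S$. Since $|S|\geq5$, one of these sums equals $2b$ with $b\in S$. This proves the claim.

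Take $H=ax^n+b$. Since $x^n$ takes only the values $0$ and $\pm1$ on $\FF_p$, we have $H(\FF_p)\subseteq S$. The polynomial $H^2-1$ is separable because $b\neq\pm1$.

\subsection{Small genus cases}

The previous case covers every $4\leq g\leq14$ other than $6$, $9$, $11$ and $12$. For these four, we take $h=x^n+t$ and $c=t'-t$ as in the following table.
\[
\begin{array}{c|c|c|l|l}
g&p&(t,t')&\text{values $z$ of $x^n$ on $\FF_p$}&(z+t)(z+t')\bmod p\\ \hline
6&29&(8,9)&0,\ 1,\ -1,\ 12,\ -12&14,\ 3,\ 27,\ 14,\ 12\\
9&31&(1,11)&0,\ 1,\ 5,\ 25&11,\ 24,\ 3,\ 6\\
11&37&(1,29)&0,\ 1,\ 10,\ 26&29,\ 23,\ 22,\ 5\\
12&53&(6,18)&0,\ 1,\ -1,\ 23,\ -23&2,\ 27,\ 32,\ 23,\ 32
\end{array}
\]
Every entry in the last column is a nonsquare modulo $p$. The polynomial $(x^n+t)(x^n+t')$ is separable because $p\nmid ntt'(t-t')$. So \eqref{E:pointless} holds in each case, and the proof of Theorem~\ref{T:main} is complete. \qed

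\end{document}
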